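# Invariant measures and lower Ricci bounds for non-compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santos-Rodríguez proved that the measure of an RCD(K,N) space can be replaced by an equivalent RCD(K,N) measure invariant under a given compact group of isometries. We show that for K ≥ 0 one can take the full isometry group. For arbitrary K we determine exactly the groups for which the theorem holds: they are the amenable groups with no non-zero continuous homomorphism to ℝ. The existence results hold on all essentially non-branching CD(K,N) spaces. We also construct an RCD space with an isometric ℤ-action for which no invariant measure has any lower Ricci bound.

## 1. Results

Throughout, $K\in\mathbb R$ and $1<N<\infty$. Reference measures are Borel, finite on bounded sets and of full support. The group $\operatorname{Iso}(X)$ consists of all metric isometries and has the compact-open topology. A *character* of $G$ is a continuous homomorphism $\chi:G\to(\mathbb R,+)$. A measure $m$ is *relatively invariant* if $g_\#m=e^{\chi(g)}m$ for some character $\chi$. The conditions RCD\* and RCD are equivalent [CMi, Li].

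### Previous work

**Theorem** (Santos-Rodríguez [SR, Theorem A]). *If $(X,d,m)$ is RCD(K,N) and $G\le\operatorname{Iso}(X)$ is compact, there is a $G$-invariant RCD(K,N) measure equivalent to $m$.*

His measure is a geometric mean of the measures $g_\#m$. The construction rests on Kell's theorem [Ke] that two essentially non-branching CD(K,N) measures on the same metric space are equivalent; see also [CM1].

To my knowledge this is still the best result on the question. It is the form used in [NSZ], which removes auxiliary hypotheses from the related bounds on $\dim\operatorname{Iso}(X)$. I know of no earlier extension to non-compact groups, and of no counterexample.

### New results

**Theorem 1.** *Let $(X,d,m)$ be an essentially non-branching CD(K,N) space, $o\in X$, and $G\le \operatorname{Iso}(X)$ a closed subgroup. In each case below there is an essentially non-branching CD(K,N) measure $m_G$, equivalent to $m$, with the stated invariance. If $m$ is RCD(K,N), so is $m_G$.*

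*(a) If $K\ge0$, then $m_G$ is $G$-invariant. In particular one may take $G=\operatorname{Iso}(X)$.*

*(b) Let $K$ be arbitrary, and let $n(R)$ be the largest size of a 1-separated subset of $Go\cap \bar B(o,R)$. If*
$$n(R)+\sup_{d(o,go)\le R}m(B(go,1))\le e^{o(R)}\qquad(R\to\infty),$$
*then $m_G$ is $G$-invariant.*

*(c) If $G$ is amenable, then $m_G$ is relatively invariant.*

Compact groups satisfy the hypothesis of (b), so (b) contains the theorem of [SR]. We do not use that theorem.

The isometry group of an RCD(K,N) space is a second countable Lie group [GS, So]. The next result therefore covers every closed group that can occur. Countable discrete groups count as Lie groups.

**Theorem 2.** *Let $G$ be a second countable Lie group. Consider, for all $K$ and $N$, all realizations of $G$ as a closed group of isometries of an RCD(K,N) space.*

*(a) A relatively invariant RCD(K,N) measure exists in every realization if and only if $G$ is amenable.*

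*(b) An invariant RCD(K,N) measure exists in every realization if and only if $G$ is amenable and has no non-zero character.*

*The counterexamples are free actions on smooth weighted manifolds. They admit no CD(K,∞) measure with the respective invariance.*

For example, the conclusion of [SR, Theorem A] holds for $\operatorname{Iso}(\mathbb R^n)$ and for the infinite dihedral group. It fails for $\mathbb Z$, $\mathbb R$, $SL_2(\mathbb R)$ and $SL_3(\mathbb Z)$.

Allowing worse constants does not rescue the general statement.

**Theorem 3.** *There is a complete smooth weighted metric on $\mathbb R^5\times T^3$ that is RCD$(K_N,N)$ for every $N>8$ and suitable $K_N$, with a free proper isometric $\mathbb Z$-action, such that no $\mathbb Z$-invariant measure satisfies CD$(K',N')$ for any $K'\in\mathbb R$ and $N'\le\infty$.*

Theorem 1 comes from a compactness theorem: modulo scaling, the logarithmic densities of all essentially non-branching CD(K,N) measures on $(X,d)$ form a compact convex subset of $L^1_{\rm loc}$.

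## 2. The set of admissible measures

Fix $(X,d,m)$ and $o$ as in Theorem 1. Put $B_R=B(o,R)$ and $c=\sqrt{(N-1)\max(-K,0)}$. Call $m'$ *admissible* if $(X,d,m')$ is essentially non-branching and CD(K,N). Call it *normalized* if $m'(B_1)=1$. We assume that $m$ is normalized.

We use three known facts.

**(F1)** [St] The space $X$ is proper and geodesic. For $r\le R$,
$$m(B(x,R))\le (R/r)^Ne^{cR}\,m(B(x,r)).$$
By properness, $\operatorname{Iso}(X)$ is locally compact and second countable, and it acts properly.

**(F2)** [CM2, Theorem 1.1] If $\mu_0,\mu_1\in\mathcal P_2(X)$ and $\mu_0=\rho_0m$, there is a unique optimal dynamical plan $\nu$ between them. Its marginals satisfy $\mu_t=\rho_tm$ for $t<1$. If the union of the two supports has diameter at most $D$, then
$$\|\rho_t\|_\infty\le(1-t)^{-N}e^{cDt}\|\rho_0\|_\infty .$$

**(F3)** An essentially non-branching space is CD(K,N) if and only if any two absolutely continuous measures in $\mathcal P_2(X)$ are joined by an optimal dynamical plan $\nu$ with marginals $\rho_tm$ such that, for every $t\in(0,1)$ and $\nu$-a.e. $\gamma$,
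$$\rho_t(\gamma_t)^{-1/N}\ge\tau^{(1-t)}_{K,N}(\theta)\rho_0(\gamma_0)^{-1/N}+\tau^{(t)}_{K,N}(\theta)\rho_1(\gamma_1)^{-1/N}.$$
Here $\theta=d(\gamma_0,\gamma_1)$ and $\tau$ denotes the usual distortion coefficients. See [St, Proposition 4.2] and, in the essentially non-branching setting, [CM2, CMi].

The first lemma is a quantitative form of Kell's theorem. Fix $R\ge1$ and a 1-Lipschitz function $\eta:X\to[0,1]$ equal to 1 on $B_R$ and to 0 outside $B_{R+1}$. In this section, constants $C$ depend only on $K,N,R$.

**Lemma 4.** *For $0<t\le1/2$ there is a Borel kernel $k_t$ on $B_{R+1}\times X$ with $0\le k_t(y,z)\le Ct^{-N}1_{B_{R+3}}(z)$ and the following property. For every normalized admissible $m'$, the measure*
$$P_tm'=\Big(\int k_t(y,\cdot)\,\eta(y)\,dm'(y)\Big)m$$
*satisfies*
$$\|P_tm'-\eta m'\|_{TV}\le Ct.\tag{1}$$
*Consequently,*
$$m'(E)\le C\,m(E)^{1/(N+1)}\quad\text{for Borel }E\subset B_R,\tag{2}$$
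*and the same holds with $m$ and $m'$ exchanged.*

*Proof.* Make a Borel choice of a geodesic $t\mapsto Z_t(y,x)$ from $y$ to $x$. For $y\in B_{R+1}$ and $x\in B_1$, it stays in $B_{R+3}$.

Fix $y\in B_{R+1}$. The reversed geodesics give an optimal plan from $m|_{B_1}$ to $\delta_y$, which must be the plan in (F2). Hence
$$Z_t(y,\cdot)_\#(m|_{B_1})\le Ct^{-N}m|_{B_{R+3}}.$$
Let $k_t(y,\cdot)$ be a jointly Borel version of the density of this measure. Then
$$P_tm'=(Z_t)_\#\big(\eta m'\otimes m|_{B_1}\big).$$

Now fix $x\in B_1$ instead, and apply (F2) to the reference measure $m'$. This gives
$$Z_t(\cdot,x)_\#(m'|_{B_{R+1}})\le(1+Ct)\,m'|_{B_{R+3}}.$$
Since $\eta(y)\le\eta(Z_t(y,x))+(R+2)t$, integration in $x$ yields
$$P_tm'\le\eta m'+Ct\,m'|_{B_{R+3}}.$$
The measures $P_tm'$ and $\eta m'$ have equal mass, and $m'(B_{R+3})\le C$ by (F1). This proves (1).

It follows that $m'(E)\le Ct+Ct^{-N}m(E)$. Optimizing in $t$ gives (2). The hypotheses on $m$ and $m'$ are symmetric. ∎

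In the Fréchet space $L^1_{\rm loc}(m)$, define
$$\mathcal V=\{v: e^vm\text{ is admissible}\},\qquad I(v)=\int_{B_1}v\,dm,\qquad \mathcal V_0=\{v\in\mathcal V: I(v)=0\}.$$

**Proposition 5.**

1. *Every admissible measure equals $e^vm$ for some $v\in\mathcal V$.*
2. *The set $\mathcal V$ is convex and stable under adding constants.*
3. *The set $\mathcal V_0$ is compact.*
4. *The formula $e^{g\cdot v}m=g_\#(e^vm)$ defines a jointly continuous affine action of $\operatorname{Iso}(X)$ on $\mathcal V$. It commutes with adding constants.*
5. *If $m$ is RCD(K,N), so is every admissible measure.*

*Proof.* **1.** By (2), a normalized admissible measure has the form $wm$ with $w>0$ a.e. Apply the exchanged form of (2) to $B_R\cap\{w<e^{-\lambda}\}$, and Markov's inequality to $B_R\cap\{w>e^\lambda\}$. We get
$$m\big(B_R\cap\{|\log w|>\lambda\}\big)\le Ce^{-\lambda/(N+1)}\qquad(\lambda\geq0).\tag{3}$$
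In particular $\log w\in L^1_{\rm loc}(m)$.

**2.** Essential non-branching depends only on the null sets of the measure, and optimal plans do not depend on the reference measure. Suppose $v$ and $e^v$ are locally integrable. By (F2) and (F3), $v\in\mathcal V$ if and only if, for each plan $\nu$ in (F3) and each $t$,
$$v(\gamma_t)\ge N\log\big(\alpha_0(\gamma)e^{v(\gamma_0)/N}+\alpha_1(\gamma)e^{v(\gamma_1)/N}\big)\quad\text{for $\nu$-a.e. }\gamma .\tag{4}$$
Here $\alpha_0=\tau_{K,N}^{(1-t)}(\theta)\,(\rho_t(\gamma_t)/\rho_0(\gamma_0))^{1/N}$, and $\alpha_1$ is defined similarly. They do not depend on $v$.

The right side of (4) is convex in $v$. Local integrability of $e^v$ is preserved under convex combinations by Hölder's inequality. This proves convexity, and stability under constants is clear.

Note also that (4) passes to $m$-a.e. limits, because the marginals of $\nu$ are absolutely continuous.

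**3.** Let $w_jm$ be normalized admissible measures. By (2), the $w_j$ are uniformly integrable on each ball. After passing to a subsequence, they converge weakly in $L^1(B_R,m)$ for every $R$.

For fixed $R$ and $t$, the densities of $P_t(w_jm)$ then converge pointwise. They are uniformly bounded and supported in $B_{R+3}$, so they converge in $L^1(m)$. By (1),
$$\limsup_{i,j\to\infty}\|\eta w_i-\eta w_j\|_{L^1(m)}\le 2Ct.$$
Letting $t\to0$ shows that $w_j\to w$ in $L^1_{\rm loc}$. Along a further subsequence the convergence holds a.e.

By (3), $w>0$ a.e. and $\log w_j\to\log w$ in $L^1_{\rm loc}$. By (4), $wm$ is admissible. Thus the set of $v\in\mathcal V$ with $e^vm$ normalized is compact. Its image under $v\mapsto v-I(v)$ is $\mathcal V_0$.

**4.** Isometries preserve admissibility, and $g\cdot v=v\circ g^{-1}+g\cdot0$. This gives everything except continuity.

Push-forward is jointly sequentially continuous for vague convergence of measures. It therefore suffices to show, for $v_j,v\in\mathcal V$, that
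$$v_j\to v\text{ in }L^1_{\rm loc}\quad\Longleftrightarrow\quad e^{v_j}m\to e^vm\text{ vaguely}.$$
Write $v_j=u_j+b_j$ with $e^{u_j}m$ normalized and $b_j\in\mathbb R$. By step 3, every subsequence has a further one along which $u_j\to u$ and $e^{u_j}\to e^u$ in $L^1_{\rm loc}$. Along it, each of the two convergences is equivalent to $b_j\to b\in\mathbb R$ with $v=u+b$.

**5.** Every admissible $m'$ is locally doubling and supports a local Poincaré inequality [Ra]. By Cheeger's results [Ch], compactly supported Lipschitz functions are dense in $W^{1,2}(m')$, and their minimal weak upper gradients equal their slopes $m'$-a.e.

If $m$ is infinitesimally Hilbertian, these slopes satisfy the parallelogram identity $m$-a.e. [Gi], hence $m'$-a.e. So the Cheeger energy of $m'$ is quadratic. ∎

RCD spaces are essentially non-branching [RS], so this section applies to all of them.

## 3. Proof of Theorem 1

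By Proposition 5, it suffices to find $v\in\mathcal V$ that is fixed by $G$ or, in case (c), fixed up to constants.

**(c)** The formula $g*v=g\cdot v-I(g\cdot v)$ defines a continuous affine action on the non-empty compact convex set $\mathcal V_0$. Since $G$ is amenable, this action has a fixed point $v$ [BHV, Appendix G.1]. Then $g\cdot v=v+\chi(g)$, where $\chi(g)=I(g\cdot v)$ is continuous and additive.

**(b)** We average with a weight chosen so that the character also vanishes. Let $dg$ be left Haar measure on $G$, and set
$$\ell(g)=d(o,go),\qquad a(g)=I(g\cdot0),\qquad v_g=g\cdot0-a(g)\in\mathcal V_0 .$$
For $h\in G$,
$$h\cdot v_g=v_{hg}+a(hg)-a(g).\tag{5}$$
Thus $a(hg)-a(g)=I(h\cdot v_g)$. This is bounded in $g$ because $\mathcal V_0$ is compact. Also $|\ell(hg)-\ell(g)|\le\ell(h)$.

Jensen's inequality gives $a(g)\le\log m(B(g^{-1}o,1))$. The set $\{\ell\le R\}$ is covered by $n(R)$ left translates of the compact set $\{\ell\le1\}$. The growth hypothesis therefore allows us to define, for each $\delta\in(0,1)$, a probability density
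$$p_\delta(g)=c_\delta\exp\big(\delta a(g)-\delta^2\ell(g)\big).$$

Fix $h$. The following error terms may depend on $h$, but are uniform in $g$ and $\delta$. We have
$$\frac{p_\delta(hg)}{p_\delta(g)}=1+\delta\big(a(hg)-a(g)\big)+O(\delta^2).$$
Both $p_\delta(g)$ and $p_\delta(hg)$ integrate to 1. Hence
$$\int|p_\delta(hg)-p_\delta(g)|\,dg=O(\delta),\qquad\int\big(a(hg)-a(g)\big)p_\delta(g)\,dg=O(\delta).\tag{6}$$

Let $v^\delta=\int v_g\,p_\delta(g)\,dg\in\mathcal V_0$. Continuous affine maps commute with barycentres, so (5) gives
$$h\cdot v^\delta-v^\delta=\int v_{hg}\big(p_\delta(g)-p_\delta(hg)\big)dg+\int\big(a(hg)-a(g)\big)p_\delta(g)\,dg .$$
The set $\mathcal V_0$ is bounded in each $L^1(B_R)$. By (6), the right side therefore tends to 0 in $L^1_{\rm loc}$. Any limit point of $v^\delta$ as $\delta\to0$ is fixed by every $h\in G$.

**(a)** For $K\ge0$, (F1) bounds both quantities in (b) by $C(1+R)^N$. ∎

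## 4. Two tools for smooth examples

We abbreviate $\alpha\otimes\alpha$ to $\alpha^2$. A complete connected Riemannian $n$-manifold with measure $e^{-f}\mathrm{vol}$, $f$ smooth, is RCD(K,N) for $N>n$ provided
$$\operatorname{Ric}+\operatorname{Hess}f-\frac{df^2}{N-n}\ge K;\tag{7}$$
see [St, Vi]. To exclude measures that need not be smooth, we use the following necessary condition.

**Lemma 6.** *If $m'$ is a CD(K,∞) measure on a complete Riemannian manifold, then $m'=e^{-V}\mathrm{vol}$ with $V$ locally Lipschitz. Along every unit-speed geodesic $\gamma$,*
$$\liminf_{s\to0}\frac{V(\gamma_s)+V(\gamma_{-s})-2V(\gamma_0)}{s^2}\ge K-\operatorname{Ric}(\dot\gamma_0,\dot\gamma_0).$$

*Proof.* The first assertion is Han's theorem [Ha].

For the second, choose $\psi\in C_c^\infty$ with $\nabla\psi(\gamma_0)=\dot\gamma_0$ and $\operatorname{Hess}\psi(\gamma_0)=0$. Put $T_s=\exp(s\nabla\psi)$, and let $J_s$ be its Jacobian. Let $\mu$ be normalized volume on a small ball about $\gamma_0$.

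On a short interval about 0, independent of the ball, $(T_s)_\#\mu$ is the unique Wasserstein geodesic between its endpoints (cf. [Vi, Theorem 13.5]). Its entropy relative to $m'$ is a constant plus $\int(V\circ T_s-\log J_s)\,d\mu$. Applying $K$-convexity and shrinking the ball gives
$$V(\gamma_s)+V(\gamma_{-s})-2V(\gamma_0)\ge Ks^2+\log J_s(\gamma_0)+\log J_{-s}(\gamma_0).$$
The Jacobi equation gives $\log J_s(\gamma_0)=-\tfrac12s^2\operatorname{Ric}(\dot\gamma_0,\dot\gamma_0)+O(s^3)$. ∎

The second tool is the standard warped product formula. Let $(S_i,\mathbf g_i)$ be finitely many circles or round spheres, of dimension $n_i$, with $\operatorname{Ric}=\kappa_i\mathbf g_i$. For smooth functions $\varphi_i,W$ on a manifold $M$, put
$$X=M\times\prod_i S_i,\qquad\mathbf g=\mathbf g_M+\sum_i e^{2\varphi_i}\mathbf g_i,\qquad\Phi=\sum_i n_i\varphi_i,\qquad f=W+\Phi .$$
The slices $M\times\{\mathrm{pt}\}$ are totally geodesic. The tensor $\operatorname{Ric}+\operatorname{Hess}f$ is block diagonal, with blocks
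$$\begin{aligned}
&\operatorname{Ric}_M+\operatorname{Hess}_MW-\sum_i n_i\,d\varphi_i^2&&\text{on }TM,\\
&\big(\kappa_ie^{-2\varphi_i}-\Delta_M\varphi_i+\langle\nabla W,\nabla\varphi_i\rangle\big)\mathbf g&&\text{on }TS_i .
\end{aligned}\tag{8}$$

## 5. Proof of Theorem 3

Use coordinates $(t,y)\in\mathbb R\times\mathbb R^4=M$. A subscript 0 refers to the Euclidean metric. We will choose bounded smooth functions $w(y)$ and $\varphi_l(t,y)$, $l=1,2,3$, and take three circle fibres with
$$\mathbf g_M=e^{2w}\mathbf g_0,\qquad W=t+3w,\qquad f=W+\sum_l\varphi_l .$$
The factor $e^{2w}$ is a time change in the sense of [HS].

Put $L=\Delta_0-\partial_t$. The conformal change formulas give
$$\operatorname{Ric}_M+\operatorname{Hess}_MW=-(\Delta_0w)\mathbf g_0-3\,dw^2-dw\otimes dt-dt\otimes dw .$$
They also show that the $l$-th circle block in (8) is $-e^{-2w}L\varphi_l$ times the metric. So (7) holds for every $N>8$, with some constant $K_N$, provided that
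$$\sup|dw|_0<\infty,\qquad\sup L\varphi_l<\infty,\qquad\inf\Big(-\Delta_0w-A\sum_l|d\varphi_l|_0^2\Big)>-\infty\ \text{ for all }A>0.\tag{9}$$

### A building block

Fix a smooth radial cutoff $\zeta:\mathbb R^4\to[0,1]$, equal to 1 on the ball of radius $1/2$ and supported in the unit ball. For $0<r\le1/4$, put $z=y/r$ and
$$H_l=\operatorname{Re}\Big(e^{i(t/r+2\pi l/3)}\cosh\big(\sqrt{1+ir}\,z_1\big)\Big).$$
Then $LH_l=0$. Hence $L(\zeta(z)H_l)$ is supported in $\{1/2\le|z|\le1\}$, and its absolute value is at most $A_0r^{-2}$ with $A_0$ independent of $r$.

Choose a smooth radial $\varrho\ge0$ supported in $\{1/4\le|z|\le2\}$, with $\varrho\ge A_0$ on $\{1/2\le|z|\le1\}$. Let $\Psi$ be its Newtonian potential in $\mathbb R^4$, so that $-\Delta\Psi=\varrho$. Then $\Psi$ is constant near 0 and is a multiple of $|z|^{-2}$ for $|z|\ge2$. Define
$$w^r=\frac{r\,\zeta(y)}{1+|z|^2},\qquad\varphi_l^r=r^{3/4}\big(\zeta(z)H_l+\zeta(y)\Psi(z)\big).$$

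These functions vanish for $|y|\ge1$. They and $|dw^r|_0$ are bounded uniformly in $r$. On $\{|y|\ge1/2\}$ their $C^2$ norms are also uniformly bounded. On $\{|y|\le1/2\}$,
$$L\varphi_l^r\le0,\qquad|d\varphi^r_l|_0^2\le\frac{Cr^{-1/2}}{(1+|z|^2)^3},\qquad-\Delta_0w^r=\frac{8r^{-1}}{(1+|z|^2)^3}.$$
For each $A$, the quantity $8r^{-1}-3ACr^{-1/2}$ is bounded below. So (9) holds uniformly in $r$.

On the axis $y=0$ we have
$$L\varphi_l^r=0,\qquad d_y\varphi^r_l=0,\qquad\partial_t\varphi_l^r=-r^{-1/4}\sin(t/r+2\pi l/3).\tag{10}$$
For each $t$, at least one of these three $t$-derivatives is at least $r^{-1/4}/2$.

### The example

For each integer $j\ge4$, translate the block with $r=1/j$ to the centre $y_j=(3j,0,0,0)$. Let $w$ and $\varphi_l$ be the sums of these disjointly supported blocks. Then (9) holds and $0\le w\le1/4$.

The metric is bi-Lipschitz to a flat product metric, so it is complete. The translation $t\mapsto t+2\pi$ generates a free proper isometric $\mathbb Z$-action.

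Suppose an invariant CD$(K',N')$ measure exists. It is then CD$(K',\infty)$, so Lemma 6 writes it as $e^{-V}\mathrm{vol}$. Let $\bar V(t,y)$ be the maximum of $V$ over the torus fibre, and put $F=f-\bar V$. Then $F$ is locally Lipschitz and
$$F(t+2\pi,y)=F(t,y)+2\pi.\tag{11}$$

Let $x\in M$ be a point where $\bar V$ is differentiable. Start a unit-speed geodesic $\gamma$ at a maximum point of $V$ over $x$, tangent to the $l$-th circle. By the geodesic equation, its projection to $M$ is $x+\frac{s^2}2\nabla\varphi_l+O(s^3)$. Since $V\le\bar V$, with equality at $\gamma_0$, Lemma 6 gives
$$\langle\nabla\bar V,\nabla\varphi_l\rangle\ge K'-\operatorname{Ric}(\dot\gamma_0,\dot\gamma_0).$$
On the other hand, $\operatorname{Hess}f(\dot\gamma_0,\dot\gamma_0)=\langle\nabla f,\nabla\varphi_l\rangle$, so (8) gives
$$\operatorname{Ric}(\dot\gamma_0,\dot\gamma_0)+\langle\nabla f,\nabla\varphi_l\rangle=-e^{-2w}L\varphi_l.$$
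Combining these and using $e^{2w}<2$, we obtain
$$\langle dF,d\varphi_l\rangle_0\le-L\varphi_l+2|K'|\qquad\text{a.e., for }l=1,2,3.$$

Fix $j$. By (10), continuity, and local boundedness of $dF$, there is a neighbourhood $U$ of $y_j$ such that
$$\partial_tF\le3(1+2|K'|)\,j^{-1/4}\qquad\text{a.e. on }[0,2\pi]\times U.$$
Integrating and using (11) gives $1\le3(1+2|K'|)j^{-1/4}$. This is false for large $j$. ∎

The orbits in this example grow linearly. Thus the hypothesis on the measure in Theorem 1(b) cannot be omitted.

## 6. Proof of Theorem 2

Both "if" statements follow from Theorem 1(c).

For the converses, we build a $G$-manifold containing a flat simplex whose vertices lie in the orbit of its barycentre. No invariant function can be strictly convex on this simplex. We then lower the Ricci curvature until the CD condition forces strict convexity there. The following lemma provides a non-invariant weight that has this convexity.

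### A function with positive drift

Call a smooth $u:G\to\mathbb R$ *tame* if:

- all its left-invariant derivatives of positive order are bounded;
- the function $g\mapsto u(gs)-u(g)$ is bounded for each $s\in G$.

Right translates of tame functions are tame.

**Lemma 7.** *Suppose $G$ is non-amenable or has a non-zero character. Then there are a tame $u$ and elements $s_1,\dots,s_k$, with $k\ge2$ and repetitions allowed, such that*
$$\frac1k\sum_{i=1}^k u(gs_i)\ge u(g)+1\qquad\text{for all }g\in G.\tag{12}$$
*If $G$ is non-amenable, we can also arrange that $\sum_i\chi(s_i)=0$ for every character $\chi$.*

*Proof.* If $G$ has a non-zero character, let $u$ be that character and choose $s_1=s_2$ with $u(s_1)\ge1$.

Now suppose $G$ is non-amenable. Let $R$ be the right regular representation on $L^2$ of right Haar measure, and let $ds$ be left Haar measure. For integrable $q$, write $R(q)=\int q(s)R(s)\,ds$.

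By Kesten's criterion for locally compact groups [BHV, Appendix G.4], a symmetric probability measure with positive density acts through $R$ with norm less than 1. Approximating it in total variation, we find a symmetric probability measure $p(s)\,ds$ with $p\in C_c^\infty(G)$ and $\|R(p)\|<1$.

Let $\Gamma$ be a countable dense subgroup of $G$. For a function $\nu:\Gamma\to(0,\infty)$, put
$$\omega=\sum_{n\ge0}\nu^{*n},\qquad q(s)=\sum_{\gamma\in\Gamma}\omega(\gamma)\,p(s\gamma)\ \ge\ p(s).$$
The function $\gamma\mapsto\int p(s\gamma)\,ds$ is multiplicative. So $\|q-p\|_1$ can be made arbitrarily small by choosing $\nu$ small enough. Fix $\nu$ and $\rho$ with $\|R(q)\|<\rho<1$.

We have $\omega(\gamma\gamma')\ge\omega(\gamma)\nu(\gamma')$. Moreover, the indicator of any compact set $E$ is bounded by a multiple of a finite sum of translates $p(\cdot\,\gamma')$ with $\gamma'\in\Gamma$. It follows that
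$$\sum_\gamma\omega(\gamma)|\psi(s\gamma)|\le C_E\|\psi\|_\infty\,q(s)\qquad\text{whenever }\operatorname{supp}\psi\subset E.\tag{13}$$

Let $h_0=\sum_{n\ge0}\rho^{-n}R(q)^np\in L^2$. Then $h_0\ge0$ and $R(q)h_0\le\rho h_0$. For every $g$, define
$$h(g)=\int h_0(gs)q(s)\,ds.$$
This function is finite a.e. and is not identically zero. By left invariance of $ds$,
$$h(gx)=\int h_0(gs)\sum_\gamma\omega(\gamma)\,p(x^{-1}s\gamma)\,ds .$$

Apply (13) to $p(x^{-1}\cdot)$. It gives $h(gx)\le Ch(g)$ for all $g$, locally uniformly in $x$. Thus $h$ is finite and positive everywhere. Applying (13) to the $x$-derivatives of $p(x^{-1}\cdot)$ shows that $h$ is smooth, with $|Dh|\le C_Dh$ for each left-invariant differential operator $D$. Hence $\log h$ is tame. Also
$$R(p)h\le R(q)h\le\rho h.$$

The functions $s\mapsto h(gs)/h(g)$, for $g\in G$, are uniformly bounded and equicontinuous on $\operatorname{supp}p$. Approximate $p\,ds$ weakly by a symmetric measure $\frac1k\sum_i\delta_{s_i}$ supported there. For a good enough approximation and some $\rho'<1$,
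$$\frac1k\sum_i h(gs_i)\le\rho'h(g)\qquad\text{for all }g.$$
By Jensen's inequality, $u=\log h/\log\rho'$ satisfies (12). Symmetry gives $\sum_i\chi(s_i)=0$. ∎

Fix $u,s_1,\dots,s_k$ as in the lemma, and put $s_0=e$.

### Step 1. A simplex with vertices in the orbit of its barycentre

Let $T\subset\mathbb R^{k-1}$ be a regular simplex with barycentre $z_0=0$ and vertices $z_1,\dots,z_k$ of norm 1. Let $D$ be the open ball of radius 2. Choose $J=(-\varepsilon,\varepsilon)^{k-1}$ so small that the sets $z_i+\bar J$, $0\le i\le k$, are disjoint and lie in $D$.

Put $\Omega=D\times J^k$. For $0\le i\le k$, define an isometric open embedding $\iota_i:J^{k+1}\to\Omega$ as follows: in $x=(x_0,\dots,x_k)$, exchange the blocks $x_0$ and $x_i$, then add $(z_i,0)$. Form the quotients
$$Q_0=\Omega\big/\big(\iota_i(x)\sim\iota_0(x)\big),\qquad M_0=(G\times\Omega)\big/\big((g,\iota_i(x))\sim(gs_i,\iota_0(x))\big).$$

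The relation on $\Omega$ is closed. Indeed, if $\iota_i(x^n)$ and $\iota_j(x^n)$ converge in $\Omega$ for some $i\ne j$, then every block of $\lim x^n$ lies in $J$. Thus $Q_0$ is a connected non-compact flat manifold of dimension $n=k^2-1$. The map $M_0\to Q_0$ is a flat principal bundle, with $G$ acting on the left.

Let $\Sigma\subset Q_0$ be the compact image of $T\times\{0\}$, and let $q_*$ be the image of the origin. The *sheets* $j_g:T\to M_0$, defined by $j_g(z)=[g,(z,0)]$, satisfy
$$j_e(z_i)=s_i\cdot j_e(0).\tag{14}$$

To make the total space connected, take connected sums of $Q_0$ with countably many copies of $S^1\times S^{n-1}$, along a locally finite family of disjoint balls away from $\Sigma$. Extend the flat bundle so that the holonomies of the new handles meet every component of $G$. This gives a flat principal bundle $M\to Q$ with $M$ connected.

Give $Q$ a complete metric that agrees with the flat metric near $\Sigma$. Give $M$ the orthogonal sum of its horizontal lift and a $G$-invariant vertical metric. Then $M$ is complete, and $G$ acts freely, properly and isometrically. The horizontal leaves are totally geodesic. In particular, $j_g$ maps segments to geodesics.

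### Step 2. A strictly convex function

For each $g$ there is a unique polynomial
$$u_g(z)=u(g)+\langle b_1(g),z\rangle+b_2(g)|z|^2$$
with $u_g(z_i)=u(gs_i)$ for all $i$. Averaging over the vertices and using (12) gives $b_2(g)\ge1$. The coefficients $b_1,b_2$ are linear combinations of the differences $u(gs_i)-u(g)$. So they and all their left-invariant derivatives are bounded.

Define local functions on $M$ of three kinds.

- Over the cube about $q_*$, use
$$[g,\iota_0(x)]\longmapsto u(g)+\sum_{i=0}^k\big(u_{gs_i^{-1}}(z_i+x_i)-u(g)\big).$$
- About any other point of $\Sigma$, take a small chart in $\Omega$ that avoids all the sets $\{z_i\}\times J^k$. Over it use $[g,(z,y)]\mapsto u_g(z)$.
- Away from $\Sigma$, use $u(g)$ in any flat local trivialization.

Wherever one of these functions is defined on $j_g(T)$, it agrees there with $u_g$. Glue them by a partition of unity on $Q$, using only the first near $q_*$. We obtain a smooth function $F$ with $F\circ j_g=u_g$.

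The transition functions of the bundle are constant right translations. By tameness, the differences of the local functions, with all their derivatives, are bounded over compact sets. Hence all positive-order derivatives of $F$ are bounded over each compact subset of $Q$.

We have $\operatorname{Hess}F\ge2$ on vectors tangent to the sheets. The same bound holds on all horizontal vectors over a neighbourhood of $q_*$.

Cover the rest of $\Sigma$ by finitely many charts of the second kind. Summing the functions $|y|^2$ times non-negative cutoffs gives a function $\psi\ge0$ on $Q$ that vanishes on $\Sigma$. Its Hessian is non-negative on $\Sigma$, and is positive in the normal directions on the part just covered.

Add a large multiple of $\psi$ to $F$. By the derivative bounds, there is then a relatively compact flat open neighbourhood $O$ of $\Sigma$ such that
$$\operatorname{Hess}F\ge1\quad\text{on horizontal vectors over }O.\tag{15}$$

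### Step 3. Global bounds

Multiply the metrics of $Q$ and $M$ by $b^{-2}$, where $b:Q\to(0,1]$ is smooth and equals 1 near $\bar O$. This preserves completeness and (15). In terms of the old metric on $M$, the new norms of $\operatorname{Ric}_M$, $dF$ and $\operatorname{Hess}F$ are at most dimensional multiples of
$$b^2|\operatorname{Ric}_M|+b|\operatorname{Hess}b|+|db|^2,\qquad b|dF|,\qquad b^2|\operatorname{Hess}F|+b|db||dF|.$$

Take $b=\sum_j\varepsilon_j\theta_j$, where $(\theta_j)$ is a locally finite partition of unity on $Q$ with compact supports. Put $\varepsilon_j=1$ for the finitely many supports that meet $\bar O$. Choose the remaining $\varepsilon_j>0$ so small that the three expressions are bounded. This is possible because all the old quantities are bounded over compact subsets of $Q$.

In the new metric we then have, for some constant $C_0$,
$$|\operatorname{Ric}_M|,\ |dF|,\ |\operatorname{Hess}F|\le C_0 .$$
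Write $\xi^v$ for the vertical part of $\xi\in TM$. By (15) and Young's inequality, there is $C_1>0$ such that
$$\operatorname{Hess}F(\xi,\xi)\ge\tfrac12|\xi|^2-C_1|\xi^v|^2\qquad\text{over }O.\tag{16}$$

### Step 4. Lowering the Ricci curvature

Set
$$\lambda=4C_0+6,\qquad\Lambda=\lambda(C_0+C_1+1),\qquad K=C_0+1-\Lambda .$$

We use Nash's twisting device [Na]. Choose finitely many $\beta_a\in C_c^\infty(O)$, each supported in a Euclidean chart with coordinates $x^1,\dots,x^n$, such that $\beta=\sum_a\beta_a^2$ is at most 1 and equals 1 on $\Sigma$. Let $(\varphi_i)$ be the list of all the functions
$$\sqrt{\Lambda/2}\;\sigma^{-1}\beta_a\cos(\sigma x^j),\qquad\sqrt{\Lambda/2}\;\sigma^{-1}\beta_a\sin(\sigma x^j).$$
Then
$$2\sum_i d\varphi_i^2=\Lambda\beta\,\mathbf g_Q+n\Lambda\sigma^{-2}\sum_a d\beta_a^2 .$$
Fix $\sigma$ so large that the last term is at most $\mathbf g_Q$.

Pull the $\varphi_i$ back to $M$. Form the warped product $X$ of Section 4, with each $S_i$ a 2-sphere of radius $r$ and with $W=\lambda F$. It is complete and connected. The group $G$ acts freely, properly and isometrically, so it is a closed subgroup of $\operatorname{Iso}(X)$. The function $\Phi=2\sum_i\varphi_i$ is $G$-invariant.

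Consider the $TM$ block of (8) on a unit vector $\xi$. Over $O$, (16) bounds it below by
$$-C_0+\frac\lambda2-\lambda C_1|\xi^v|^2-\Lambda(1-|\xi^v|^2)-1\ \ge\ K+1 .$$
Elsewhere it is at least $-C_0-\lambda C_0\ge K+1$.

The sphere blocks are at least $K+1$ when $r$ is small, because $\kappa_i=r^{-2}$ and all other quantities in them are bounded. Finally, $df$ is bounded. So (7) holds for large $N$, and $(X,e^{-f}\mathrm{vol})$ is RCD(K,N).

### Step 5. The obstruction

Suppose $m'$ is a CD(K,∞) measure on $X$ with $g_\#m'=e^{\chi(g)}m'$. By Lemma 6, $m'=e^{-V}\mathrm{vol}$ with $V$ continuous, and $V(gx)=V(x)+\chi(g)$.

Fix a point in the product of the spheres, and define
$$U(z)=(V-\Phi)(j_e(z),\mathrm{pt}),\qquad z\in T.$$
Apply (8) with $W=0$. On unit vectors tangent to this sheet it gives
$$\operatorname{Ric}+\operatorname{Hess}\Phi\le C_0-\Lambda=K-1.$$
By Lemma 6, the lower symmetric second derivative of $U$ is therefore at least 1 along every unit-speed segment in $T$.

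Subtract from $U$ the affine function that agrees with it at the vertices. The difference cannot attain its maximum at the midpoint of a segment in $T$. So it attains its maximum only at vertices, where it is zero. Together with (14), this gives
$$U(0)<\frac1k\sum_{i=1}^k U(z_i)=U(0)+\frac1k\sum_{i=1}^k\chi(s_i).$$

This is impossible when $\chi=0$, which proves the converse in (b). When $G$ is non-amenable, Lemma 7 makes it impossible for every $\chi$, which proves the converse in (a). ∎
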